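\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\parskip=4pt

\title[Singular loci in type $\tilde A_2$ by a direct count]{Singular loci and the Lookup Conjecture in type $\tilde A_2$ by a direct count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boe and Graham determined the non-rationally smooth (nrs) points and the singular points of the non-spiral Schubert varieties $X_w$ of type $\tilde A_2$. They showed that a torus-fixed point of such a variety is nrs exactly when the number of torus-stable curves through it exceeds $\dim X_w$. With earlier work of Graham and Li, this gave the Lookup Conjecture for $\tilde A_2$. We give short proofs of these results, including the spiral case of the conjecture. The curves are counted by one closed formula, valid for all non-spiral $w$, and the smooth points are found by computing a tangent space with $3\times 3$ matrices. No induction on $w$ is needed.
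\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kazhdan--Lusztig theory \cite{KL79} makes it important to know where a Schubert variety is smooth, or at least rationally smooth. For the flag variety of type $\tilde A_2$, both questions have been answered. Graham and Li treated the spiral Schubert varieties \cite{GL15,GL21}, and Boe and Graham treated all the others \cite{BG24}. Together these papers prove the Lookup Conjecture of \cite{BG03} in type $\tilde A_2$. Gaetz and Gao \cite{GG26} have recently reduced the conjecture to reflection subgroups of rank three, and have thereby proved it in all finite types and in type $\tilde A_n$. Their proof for $\tilde A_n$ takes the case of $\tilde A_2$ as an input.

The purpose of this paper is to give a short proof of the main results of \cite{BG24}, together with the spiral case of the Lookup Conjecture. The proofs use no result of \cite{BG24}, \cite{GL15} or \cite{GL21}.

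To state the results, let $X=\cg/\cb$ be the flag variety of type $\tilde A_2$ and $W$ its Weyl group. The Schubert variety $X_w$ has dimension $\ell(w)$, and its torus-fixed points are the $x\cb$ with $x\le w$ in the Bruhat order. For such $x$, put
\[
n^w_x=\#\{\text{reflections } r\in W \mid rx\le w\},\qquad q^w_x=n^w_x-\ell(w).
\]
Then $n^w_x$ is the number of torus-stable curves in $X_w$ through $x\cb$. We abbreviate ``not rationally smooth'' to nrs. By a theorem of Carrell and Peterson, $x\cb$ is nrs in $X_w$ exactly when $q^w_y>0$ somewhere in the interval $x\le y\le w$. The Lookup Conjecture asserts that it is enough to test $y=x$ and the elements $y=rx$ of this interval, with $r$ a reflection.

We prove the following statements.
\begin{enumerate}
\item If $w$ is not spiral, then $x\cb$ is nrs in $X_w$ if and only if $q^w_x>0$. The set of these $x$ is given by explicit inequalities (Theorem~\ref{t:nrs}).
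\item The Lookup Conjecture holds for every $w\in W$ (Corollary~\ref{c:lookup}).
\item If $w$ is not spiral, the elements $x\le w$ fill a hexagon in the plane, and the smooth points form six clusters of six, one at each vertex (Corollary~\ref{c:smooth}).
\end{enumerate}
These recover Theorem~8.1, Corollaries~8.2 and~8.4, and Theorem~9.1 of \cite{BG24}, along with the description of the nrs locus given there. Remarks~\ref{r:nrs} and~\ref{r:smooth} translate between the two notations. Boe and Graham go on to list the maximal points and codimensions of the two loci as corollaries of their descriptions; we do not repeat those lists.

In \cite{BG24}, the integers $q^w_x$ are found inductively from a translation move, an analysis of the outer shells of the hexagon, and four families of base cases. A further case analysis shows that the set where $q^w_x>0$ is closed downward. The smooth locus is then obtained using equivariant multiplicities and the results for spiral elements.

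We instead write elements of $W$ as triples of integers. The hexagon becomes a \emph{box}, that is, a set defined by an upper and a lower bound on each coordinate (Section~\ref{s:boxes}). As a result $n^w_x$ is a constant plus a sum of six minima, and this sum collapses to a closed formula (Section~\ref{s:q}). The formula shows that the set where $q^w_x>0$ is empty or a union of two boxes, and every box is closed downward (Section~\ref{s:nrs}). The same bounds give equations for $X_w$. Differentiating them shows that, for non-spiral $w$, the point $x\cb$ is singular exactly when the translates of $x$ by some root and by its negative both lie in the hexagon (Section~\ref{s:smooth}).

Several ingredients have earlier sources. Descriptions of lower Bruhat intervals in type $\tilde A_2$ as polygons appear, in varying generality, in \cite{GL21,LP20,BG24,BLV25}. Our bounds are a periodic version of Sj\"ostrand's right hull of a permutation \cite{Sj07}, and the resulting equations say that $X_w$ is defined by inclusions in the sense of Gasharov and Reiner \cite{GR02}. The tangent space computation is an affine analogue of that of Lakshmibai and Seshadri \cite{LS84}. The idea of detecting singularities of affine Schubert varieties by tangent vectors in imaginary root directions is found in \cite{KuL09,PZ23}. The Kazhdan--Lusztig polynomials of type $\tilde A_2$, which also determine the nrs locus, were computed in \cite{LP20} (see also \cite{BLP21}); we do not use them.

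\section{Affine permutations and Schubert varieties}\label{s:prelim}

This section fixes notation and states the standard facts we use, apart from the matrix description of $X$, which is recalled in Section~\ref{s:smooth}. All congruences are modulo $3$.

\subsection{Affine permutations}
We realize $W$ as the group of bijections $x\colon\Z\to\Z$ with $x(i+3)=x(i)+3$ and $x(1)+x(2)+x(3)=6$; see \cite[Section~8.3]{BB05}. Put
\[
x_i=x^{-1}(i),\qquad\text{so that}\quad x_{i+3}=x_i+3,
\]
and identify $x$ with $(x_1,x_2,x_3)$. In this way $W$ becomes the set of triples of pairwise incongruent integers with sum $6$.

The reflections are the elements $r_{ij}=r_{ji}=r_{i+3,j+3}$ for $i\not\equiv j$. The sequence of $r_{ij}x$ is obtained from that of $x$ by exchanging $x_{i+3n}$ and $x_{j+3n}$ for all $n$. If $i<j$, then $r_{ij}x>x$ if and only if $x_i<x_j$, and these relations generate the Bruhat order. Set $x[i,j]=\#\{a\le i\mid x_a\ge j\}$. Since inversion preserves the Bruhat order, \cite[Theorem~8.3.7]{BB05} says that
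\begin{equation}\label{e:rank}
x\le w\iff x[i,j]\le w[i,j]\quad\text{for all } i,j\in\Z.
\end{equation}

Our triples are the centers of the alcoves cut out of the plane $v_1+v_2+v_3=6$ by the lines $v_i-v_j\in3\Z$, so this is also the planar model used in \cite{BG24}. With this scaling the roots $\alpha$ are the six rearrangements of $(3,-3,0)$, and $x+\alpha\in W$ is the translate of $x$ by $\alpha$.

\subsection{Normal forms}
The \emph{gaps} of $w$ are $w_2-w_1$, $w_3-w_2$ and $w_4-w_3$. They add up to $3$, none is divisible by $3$, and at least one is negative unless $w=e$. The element $w$ is \emph{spiral} if some gap is $1$ or $2$. Equivalently, $w$ lies in one of the three strips between adjacent parallel lines that contain $e=(1,2,3)$; compare \cite[Section~3.1]{BG24}.

The shift $x_i\mapsto x_{i+1}-1$ and the reversal $x_i\mapsto 4-x_{4-i}$ are automorphisms of the Coxeter system, so they preserve the Bruhat order and the integers $q^w_x$. The shift permutes the gaps cyclically, and the reversal exchanges two of them.

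If $w$ is not spiral, each gap is negative or greater than $3$, and either two gaps or one gap is negative. After shifting, $w$ therefore has one of the forms
\begin{equation}\label{e:nonspiral}
\begin{aligned}
w&=(M,c,m), & M&>c>m & &(\text{put }\eps=0),\\
w&=(M,m,c), & M&>c>m+3 & &(\text{put }\eps=1).
\end{aligned}
\end{equation}
These correspond to the even and odd chambers of \cite{BG24}. If $\eps=0$ and some gap is $-1$, then $w$ is called \emph{twisted spiral} (see \cite{BC12} and \cite[Section~7]{BG24}).

If $w$ is spiral and $\ell(w)\ge2$, we can arrange that the first gap is $\theta\in\{1,2\}$ and the second is negative. As $w$ is not the simple reflection $(1,3,2)$, we then have
\begin{equation}\label{e:spiral}
w=(M-\theta,M,m),\qquad m<M-\theta.
\end{equation}

\subsection{Rational smoothness}
Exactly $\ell(w)$ reflections satisfy $rw<w$, so $q^w_w=0$. Deodhar's inequality states that $q^w_x\ge0$ for all $x\le w$ \cite{Dy93}. The Carrell--Peterson criterion (\cite{Ca94}, \cite[Theorem~12.2.14]{Ku02}) states that
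\begin{equation}\label{e:CP}
x\cb\text{ is nrs in }X_w\iff q^w_y>0\text{ for some $y$ with } x\le y\le w.
\end{equation}
In particular, when studying rational smoothness we may put $w$ in normal form.

\section{Boxes and Bruhat hexagons}\label{s:boxes}

In this section we describe the set of $x\le w$ by bounds on the coordinates, and count the reflections that respect such bounds.

Two elementary identities will be used repeatedly. Write $y^+=\max(y,0)$, and let $y_1,y_2,y_3$ be integers with sum $\sigma$. Then
\begin{equation}\label{e:plus}
y_1^++y_2^++y_3^+=\max\bigl(0,\ \max_k y_k,\ \sigma-\min_k y_k,\ \sigma\bigr),
\end{equation}
because each side is the largest sum of a subset of the three numbers. If the $y_k$ are pairwise incongruent, then also
\begin{equation}\label{e:floor}
\lfloor y_1/3\rfloor+\lfloor y_2/3\rfloor+\lfloor y_3/3\rfloor=\sigma/3-1.
\end{equation}

Let $(L_i)$ and $(U_i)$ be weakly increasing integer sequences with $L_{i+3}=L_i+3$ and $U_{i+3}=U_i+3$; we also allow $L_i=-\infty$ for all $i$. We call
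\[
P=\{x\in W\mid L_i\le x_i\le U_i\text{ for all } i\}
\]
a \emph{box}. To specify a box it suffices to give bounds $L_1\le L_2\le L_3\le L_1+3$ and $U_1\le U_2\le U_3\le U_1+3$.

\begin{Lem}\label{l:box}
Let $P$ be a box and $x\in P$.

\noindent (a) If $y\le x$, then $y\in P$.

\noindent (b) The number of reflections $r$ with $rx\in P$ is
\[
3+\sum_{i\ne j}\bigl\lfloor \min(U_i-x_j,\ x_i-L_j)/3\bigr\rfloor,
\]
where the sum is over the six ordered pairs of distinct indices in $\{1,2,3\}$.
\end{Lem}

\begin{proof}
(a) It suffices to treat $y=r_{ij}x$ with $i<j$ and $x_i>x_j$. Then $L_i\le L_j\le x_j<x_i\le U_i\le U_j$, so both values are allowed in both positions.

(b) Each reflection is $r_{i,j+3n}$ for unique $1\le i<j\le3$ and $n\in\Z$. It replaces $(x_i,x_j)$ by $(x_j+3n,x_i-3n)$. Put $N_{ij}=\min(U_i-x_j,x_i-L_j)$. The new triple lies in $P$ if and only if $-N_{ji}\le 3n\le N_{ij}$. The interval $[-N_{ji},N_{ij}]$ is nonempty, since it contains $x_i-x_j$. Hence it contains exactly $1+\lfloor N_{ij}/3\rfloor+\lfloor N_{ji}/3\rfloor$ multiples of $3$.
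\end{proof}

Given $w\in W$, define weakly increasing sequences by
\[
M_i=\max_{a\le i}w_a=\max(w_{i-2},w_{i-1},w_i),\qquad
m_i=\min_{a\ge i}w_a=\min(w_i,w_{i+1},w_{i+2}).
\]

\begin{Thm}\label{t:hexagon}
For all $x,w\in W$, we have $x\le w$ if and only if $m_i\le x_i\le M_i$ for all $i$.
\end{Thm}

\begin{proof}
The inequalities define a box containing $w$, so they are necessary by Lemma~\ref{l:box}(a). Conversely, suppose that they hold. Fix $i$ and $j$, and put $f(p)=\lfloor(p-j)/3\rfloor+1$. Counting the positions $a\le i$ one residue class at a time gives
\[
x[i,j]=f(x_{i-2})^++f(x_{i-1})^++f(x_i)^+.
\]
By \eqref{e:floor}, the sum $f(x_{i-2})+f(x_{i-1})+f(x_i)$ does not depend on $x$. The numbers $x_{i-2},x_{i-1},x_i$ lie between $m_{i-2}$ and $M_i$, which are the least and the greatest of $w_{i-2},w_{i-1},w_i$. Since $f$ is weakly increasing, \eqref{e:plus} gives $x[i,j]\le w[i,j]$. Now apply \eqref{e:rank}.
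\end{proof}

For $x\le w$, we measure the room above and below each coordinate by the nonnegative integers
\[
u_k=\Bigl\lfloor\frac{M_k-x_k}{3}\Bigr\rfloor,\qquad
d_k=\Bigl\lfloor\frac{x_k-m_k}{3}\Bigr\rfloor,\qquad
h_k=\min(u_k,d_k).
\]
They depend only on $k$ modulo $3$, and shifting $x$ and $w$ merely relabels them. Put
\[
Z(x)=\{k\in\{1,2,3\}\mid h_k=0\}.
\]
Let $\alpha$ be a root whose nonzero entries are in positions $i$ and $j$. By Theorem~\ref{t:hexagon}, $x+\alpha$ and $x-\alpha$ are both $\le w$ exactly when $h_i,h_j\ge1$. Thus
\begin{equation}\label{e:root}
|Z(x)|\le1\iff x+\alpha\le w\text{ and }x-\alpha\le w\text{ for some root }\alpha.
\end{equation}

\section{Values of \texorpdfstring{$q$}{q}}\label{s:q}

We now compute $q^w_x$ for all $x\le w$. Since $q^w_w=0$, it is enough to find $n^w_x$ up to a constant independent of $x$. In this section, indices run over $\{1,2,3\}$.

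\subsection{Non-spiral elements}\label{ss:nonspiral}
Let $w$ be as in \eqref{e:nonspiral}, and let $x\le w$. Write
\[
M-m=3K+2-\eta,\qquad K\in\Z,\quad \eta\in\{0,1\}.
\]
If $\eta=1$, then $c\equiv M-2\equiv m+2$. Define
\[
\eps_k=\begin{cases}\eps&\text{if }k=3,\\0&\text{otherwise,}\end{cases}\qquad
\eta_k=\begin{cases}\eta&\text{if }x_k\equiv c,\\0&\text{otherwise,}\end{cases}\qquad
\mu_k=\eps_k+\eta_k,
\]
and call the index $k$ \emph{marked} if $\mu_k>0$. The bounds in Theorem~\ref{t:hexagon} are
\[
M_k=M,\qquad m_k=m+3\eps_k.
\]
If $x_k=M-3u_k-\rho$ with $\rho\in\{0,1,2\}$, then $x_k-m=3(K-u_k)+(2-\eta-\rho)$. The last term is $-1$ when $\eta_k=1$, and lies in $\{0,1,2\}$ otherwise. Therefore
\begin{equation}\label{e:K}
u_k+d_k+\mu_k=K.
\end{equation}
By \eqref{e:floor}, the sums $\sum u_k$ and $\sum d_k$ do not depend on $x$. When $x=w$, only the position of $c$ can be marked; the entry $M$ has $(u_k,d_k)=(0,K)$, and the entry $m$ has $(u_k,d_k)=(K,0)$. So both sums are at least $K$.

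\begin{Lem}\label{l:corner}
We have $|Z(x)|\ge2$ if and only if $u_i=d_j=0$ for some $i\ne j$.
\end{Lem}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. If $u_i=u_j=0$, then $u_k\ge K$, so $d_k=0$ by \eqref{e:K}. Likewise $d_i=d_j=0$ forces $u_k=0$. The lemma follows.
\end{proof}

Put
\[
\kappa=\eps+\eta+2\bigl\lfloor\min(M-c,\ c-m-3\eps)/3\bigr\rfloor.
\]
This is the value of $2h_k+\mu_k$ when $x=w$ and $k$ is the position of $c$. Since $M-c\equiv c-m\equiv1+\eta$, we have $\kappa=0$ exactly when $w$ is twisted spiral.

Finally, put $\delta(x)=1$ if two distinct indices $i,j$ are marked and $u_i+u_j=K-1$, and put $\delta(x)=0$ otherwise. When $i$ and $j$ are both marked we have $\mu_i=\mu_j=1$, so by \eqref{e:K} the condition $u_i+u_j=K-1$ is equivalent to $u_i=d_j$, and also to $u_j=d_i$.

\begin{Thm}\label{t:q}
For $w$ as in \eqref{e:nonspiral} and $x\le w$,
\begin{equation}\label{e:q}
q^w_x=\min(\kappa,\ 2h_1+\mu_1,\ 2h_2+\mu_2,\ 2h_3+\mu_3)-\delta(x).
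\end{equation}
\end{Thm}

\begin{proof}
We have $\lfloor(M_i-x_j)/3\rfloor=u_j$ and
\[
\lfloor(x_i-m_j)/3\rfloor=d_i+\eps_i-\eps_j=K-u_i-\eta_i-\eps_j.
\]
So Lemma~\ref{l:box}(b) gives
\[
n^w_x=3+2\sum_k u_k-\sum_{i\ne j}T_{ij}^+,\qquad\text{where } T_{ij}=u_i+u_j+\eta_i+\eps_j-K.
\]
Set $a_k=2u_k+\mu_k$, so that $\min(a_k,2K-a_k)=2h_k+\mu_k$ by \eqref{e:K}. The number $\gamma=a_1+a_2+a_3-2K$ does not depend on $x$. For $\{i,j,k\}=\{1,2,3\}$,
\[
T_{ij}+T_{ji}=\gamma-a_k,\qquad T_{ij}-T_{ji}=(\eta_i-\eta_j)+(\eps_j-\eps_i).
\]
The difference has absolute value at most $2$, with equality exactly when $i$ and $j$ are both marked. Hence one of $T_{ij},T_{ji}$ can be positive and the other negative only if they are $1$ and $-1$. This happens precisely when $i$ and $j$ are marked and $\delta(x)=1$. In every other case $T_{ij}^++T_{ji}^+=(T_{ij}+T_{ji})^+$. Thus
\[
\sum_{i\ne j}T_{ij}^+=\sum_k(\gamma-a_k)^++\delta(x).
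\]
The three numbers $\gamma-a_k$ have sum $2\gamma-2K$, so \eqref{e:plus} gives
\[
\sum_k(\gamma-a_k)^+=\gamma-\min\bigl(\gamma,\ \min_k a_k,\ 2K-\max_k a_k,\ 2K-\gamma\bigr).
\]
It follows that, for a constant $C$ independent of $x$,
\[
n^w_x=C+\min\bigl(\gamma,\ 2K-\gamma,\ \min_k(2h_k+\mu_k)\bigr)-\delta(x).
\]
Now take $x=w$. The entries $M$ and $m$ have $a_k=0$ and $a_k=2K$, so the entry $c$ has $a_k=\gamma$. Hence $\min(\gamma,2K-\gamma)=\kappa$. Moreover, the minimum in the last display and $\delta(w)$ both vanish, so $C=n^w_w=\ell(w)$.
\end{proof}

\begin{Cor}\label{c:positive}
Let $w$ be as in \eqref{e:nonspiral} and $x\le w$. Then $q^w_x>0$ if and only if $w$ is not twisted spiral and $Z(x)$ is empty or consists of one marked index.
\end{Cor}

\begin{proof}
If $\kappa=0$, or if $Z(x)$ contains an unmarked index, then the minimum in \eqref{e:q} is $0$. If $Z(x)$ consists of two marked indices, then the minimum is at most $1$, and $\delta(x)=1$ by Lemma~\ref{l:corner}. So the conditions are necessary.

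Conversely, if they hold, the minimum is at least $1$, and we are done unless $\delta(x)=1$. In that case $\eps=\eta=1$, so $\kappa\ge2$. The two marked indices satisfy $h_i=h_j$, so neither can be the only element of $Z(x)$. Hence $Z(x)$ is empty and the minimum is at least $2$.
\end{proof}

\subsection{Spiral elements}
Let $w$ be as in \eqref{e:spiral}. Then $(M_1,M_2,M_3)=(M-\theta,M,M)$ and $m_1=m_2=m_3=m$. Call an integer \emph{high} if it is congruent to one of the $\theta$ integers $p$ with $M-\theta<p\le M$.

\begin{Prop}\label{p:spiralq}
Let $w$ be as in \eqref{e:spiral} and $x\le w$. If $x_1$ is high and $x_2,x_3\le M-\theta$, then $q^w_x=1$. Otherwise $q^w_x=0$.
\end{Prop}

\begin{proof}
Let $\Delta$ be the box $y_1,y_2,y_3\le M$. By Lemma~\ref{l:box}(b) and \eqref{e:floor}, the number of reflections $r$ with $rx\in\Delta$ does not depend on $x$. We must subtract those with $rx\not\le w$. All triples have sum $2M-\theta+m$, so by Theorem~\ref{t:hexagon} the elements $y\in\Delta$ with $y\not\le w$ are of two kinds:
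\begin{enumerate}
\item[(i)] $y_1>M-\theta$;
\item[(ii)] $\theta=2$, $y_1=m-1$ and $\{y_2,y_3\}=\{M-1,M\}$.
\end{enumerate}

Let $M-\theta<p\le M$. If $p\equiv x_1$, no reflection changes the first coordinate of $x$ to $p$. Otherwise exactly one does, and the result lies in $\Delta$ because the other affected coordinate decreases. So the number of $rx$ of kind (i) is $\theta-1$ if $x_1$ is high, and $\theta$ if not.

If $rx$ is of kind (ii), then $r$ changes $x_1$ and so leaves one of $x_2,x_3$ unchanged. That coordinate is one of $M-1,M$, and $x_1$ is congruent to the other. Conversely, when $\theta=2$ these conditions determine exactly one such $r$. So there is one $rx$ of kind (ii) if $x_1$ is high and $\max(x_2,x_3)>M-\theta$ (which forces $\theta=2$), and there is none otherwise.

This proves the formula up to an additive constant. The constant is $0$, since $w_1=M-\theta$ is not high and $q^w_w=0$.
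\end{proof}

\section{The nrs locus and the Lookup Conjecture}\label{s:nrs}

By \eqref{e:CP}, the nrs points are obtained by closing the set where $q^w_x>0$ downward. We show that for non-spiral $w$ this adds nothing, and that for spiral $w$ one reflection is enough.

\begin{Thm}\label{t:nrs}
Let $w$ be non-spiral and $x\le w$. Then $x\cb$ is nrs in $X_w$ if and only if $q^w_x>0$. If $w$ is twisted spiral, there are no such $x$. Otherwise, with $w$ as in \eqref{e:nonspiral} and the notation of Section~\ref{ss:nonspiral}, the set of such $x$ is the union of the two boxes
\begin{align*}
P_1&=\{x\in W\mid m_k+3-\eta\le x_k\le M-3+\eta\ \text{ for }k=1,2,3\},\\
P_2&=\{x\in W\mid m+3\le x_k\le M-3+3\eps_k\ \text{ for }k=1,2,3\}.
\end{align*}
\end{Thm}

\begin{proof}
We may assume that $w$ is as in \eqref{e:nonspiral}. If $w$ is twisted spiral, then $q^w_x$ is never positive by Corollary~\ref{c:positive}, and \eqref{e:CP} applies. Otherwise, since at most one $\eta_k$ and at most one $\eps_k$ is nonzero, the corollary says that $q^w_x>0$ if and only if
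\[
h_k\ge1\text{ whenever }\eta_k=0,\qquad\text{or}\qquad h_k\ge1\text{ whenever }\eps_k=0.
\]
All elements of $P_1$ and $P_2$ are $\le w$, and $h_k\ge1$ means $m_k+3\le x_k\le M-3$. So the second alternative says that $x\in P_2$. If $\eta=0$, the first says that $x\in P_1$. This remains true if $\eta=1$, because then $m_k+2$ and $M-2$ are the least and the greatest integers congruent to $c$ in $[m_k,M]$.

Thus $q^w_x>0$ exactly on $P_1\cup P_2$. This set is closed downward by Lemma~\ref{l:box}(a), so by \eqref{e:CP} it is the set of nrs points.
\end{proof}

\begin{Rem}\label{r:nrs}
Here is the translation into the language of \cite{BG24}. Let $R(w)$ be the group generated by the simple reflections $s$ with $ws<w$. Right multiplication by a simple reflection $s$ exchanges the values $p$ and $p+1$ for all $p$ in one residue class. By Theorem~\ref{t:hexagon}, $ws<w$ exactly when that class contains neither $M$ nor $m-1$. So $w$ has $\tau=1+\eta$ right ascents (it is of ``Type $\tau$''), and $R(w)$ preserves every $u_k$, $d_k$ and $\eta_k$.

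The ``$n$-shell'' of the hexagon consists of the $x$ for which the least of the six numbers $M_k-x_k$, $x_k-m_k$ equals $n$. Hence $P_1$ is the set of points on or inside the $(4-\tau)$-shell. When $\eps=1$, the ``special segments'' consist of the points with $h_1,h_2\ge1$ on the sides $x_3=M$ and $x_3=m+3$. Hence $P_2\setminus P_1$ is the set of $x$ such that $xR(w)$ meets a special segment. This is the description obtained in \cite[Section~8]{BG24}.
\end{Rem}

\begin{Prop}\label{p:spiralnrs}
Let $w$ be as in \eqref{e:spiral}. The nrs points $x\cb$ of $X_w$ are those with $x$ in the box
\[
P=\{x\in W\mid x_1\le M-3,\ \ x_2,x_3\le M-\theta\}.
\]
If $x\in P$ and $q^w_x=0$, there is a reflection $r$ with $x<rx\le w$ and $q^w_{rx}>0$.
\end{Prop}

\begin{proof}
No element of $P$ is of kind (i) or (ii) in the proof of Proposition~\ref{p:spiralq}, so all elements of $P$ are $\le w$. A high integer that is at most $M-\theta$ is at most $M-3$. So that proposition says that $q^w_x>0$ exactly when $x\in P$ and $x_1$ is high. By Lemma~\ref{l:box}(a) and \eqref{e:CP}, it remains only to prove the last assertion.

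Let $x\in P$ with $x_1$ not high. Then $x_1\le M-3-\theta$. Choose $j\in\{2,3\}$ with $x_j\equiv M$, and note that $x_j\le M-3$. If $x_1<x_j$, let $y=r_{1j}x$, so that $(y_1,y_j)=(x_j,x_1)$. If $x_1>x_j$, then $x_j<x_4$, and we let $y=r_{j4}x$, so that $(y_1,y_j)=(x_j-3,x_1+3)$. In both cases $y>x$, $y\in P$ and $y_1\equiv M$. Hence $q^w_y>0$.
\end{proof}

\begin{Cor}\label{c:lookup}
The Lookup Conjecture holds for every Schubert variety of type $\tilde A_2$.
\end{Cor}

\begin{proof}
By \eqref{e:CP}, we need only show that if $x\cb$ is nrs in $X_w$, then $q^w_y>0$ for $y=x$ or for some $y=rx$ with $x<y\le w$. For non-spiral $w$ this is Theorem~\ref{t:nrs}, and for spiral $w$ of length at least $2$ it is Proposition~\ref{p:spiralnrs}. If $\ell(w)\le1$, then $X_w$ is a point or a projective line.
\end{proof}

\section{The smooth locus}\label{s:smooth}

In this section we prove a smoothness criterion valid for every $w\in W$, and then specialize it to non-spiral elements.

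\begin{Thm}\label{t:smooth}
Let $x\le w$ in $W$. Then $x\cb$ is a smooth point of $X_w$ if and only if $q^w_x=0$ and $|Z(x)|\ge2$.
\end{Thm}

\subsection{Local equations}
We use the standard matrix model of $X$; see \cite[Chapter~13]{Ku02} and \cite{Fa03}. Let $e_1,e_2,e_3$ be the standard basis of $\C((t))^3$. Put $z=t^{-1}$, and define $e_i$ for all $i\in\Z$ by $e_{i+3}=ze_i$. Let $E_i$ be the $\C[[t]]$-span of the $e_j$ with $j\le i$. Then $X=SL_3(\C((t)))/\cb$, where $\cb$ is the stabilizer of all the $E_i$. An element $x\in W$ is represented by a matrix $\dot x$ with $\dot x^{-1}e_i=\pm e_{x_i}$. For a matrix $g$, let $g_{ji}\in\C$ denote the coefficient of $e_j$ in $ge_i$. The group
\[
\cu_x=\{v\in SL_3(\C[t,t^{-1}])\mid (v-1)_{ji}=0\text{ unless }x_i<x_j\}
\]
is the conjugate by $\dot x$ of the opposite unipotent subgroup. The map $v\mapsto v\dot x\cb$ identifies $\cu_x$ with an open neighborhood of $x\cb$ in $X$, a translate of the big cell.

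Theorem~\ref{t:hexagon} implies that
\begin{equation}\label{e:inclusions}
g\cb\in X_w\iff g^{-1}E_i\subseteq E_{M_i}\ \text{ and }\ gE_{m_i-1}\subseteq E_{i-1}\ \text{ for all }i.
\end{equation}
Indeed, both sides depend only on $\cb g\cb$, so we may take $g=\dot y$ with $y\in W$. The inclusions then say that $y_a\le M_i$ for $a\le i$ and $y_a\ge m_i$ for $a\ge i$. As the bounds are weakly increasing, this is the condition $y\le w$.

Putting $g=v\dot x$ in \eqref{e:inclusions}, we identify a neighborhood of $x\cb$ in $X_w$ with the (reduced) variety
\begin{equation}\label{e:Y}
Y=\{v\in\cu_x\mid (v^{-1})_{ji}=0\text{ if }x_j>M_i,\ \text{ and }\ v_{ji}=0\text{ if }x_i<m_j\}.
\end{equation}
The point $x\cb$ corresponds to $v=1$. We will not need to know whether these equations generate the ideal of $Y$.

\subsection{The tangent space}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Call a pair of integers $(i,j)$ \emph{admissible} if
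\[
m_j\le x_i<x_j\le M_i.
\]
We identify $(i,j)$ with $(i+3,j+3)$. Let $\xi^{ij}$ be the matrix that sends $e_i$ to $e_j$ and kills $e_k$ for $k\not\equiv i$. Let $A$ be the $\C$-span of the $\xi^{ij}$ with $(i,j)$ admissible. The differential of $v\mapsto v^{-1}$ at $1$ is $\xi\mapsto-\xi$. So differentiating the equations of $\cu_x$ and $Y$ shows that the Zariski tangent space $T_1Y$ consists of traceless elements of $A$. In the other direction, \eqref{e:Y} shows that
\begin{equation}\label{e:member}
\det v=1,\quad v-1\in A,\quad v^{-1}-1\in A\quad\Longrightarrow\quad v\in Y.
\end{equation}

Suppose $i\not\equiv j$ and $x_i<x_j$. By Theorem~\ref{t:hexagon}, $(i,j)$ is admissible if and only if $r_{ij}x\le w$. So there are $n^w_x$ admissible pairs with $i\not\equiv j$. For each of them $(\xi^{ij})^2=0$, so the line $1+\C\xi^{ij}$ lies in $Y$ by \eqref{e:member}, and $\xi^{ij}\in T_1Y$. The remaining admissible pairs are the $(i,i+3n)$ with $1\le i\le 3$ and $1\le n\le h_i$. The corresponding matrix has $z^n$ in the $i$th diagonal position and zeros elsewhere. Therefore
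\[
\dim T_1Y=n^w_x+\dim D=\dim X_w+q^w_x+\dim D,
\]
where $D$ is the space of diagonal matrices in $T_1Y$. Since $q^w_x\ge0$, it remains to show that $D=0$ if and only if $|Z(x)|\ge2$.

If $|Z(x)|\ge2$, an element of $D$ has at most one nonzero entry. Its trace is zero, so $D=0$.

If $|Z(x)|\le1$, choose $i\not\equiv j$ with $h_i,h_j\ge1$. After adding a multiple of $3$ to $j$, we may assume that $x_i<x_j<x_i+3$. Each pair $(k,l)$ among $(i,j)$, $(i,i+3)$, $(j,i+3)$, $(j,j+3)$ is then admissible, because
\[
m_l\le x_l-3\le x_k<x_l\le x_k+3\le M_k.
\]
For $(a,b,b')\in\C^3$, put $a'=bb'-a$. Let $v$ fix the $e_k$ with $k\not\equiv i,j$, and act in the basis $e_i,e_j$ by
\[
\begin{pmatrix}1+az&b'z\\ b&1+a'z\end{pmatrix}.
\]
Then $v-1\in A$ and $\det v=1+aa'z^2$. If $aa'=0$, then $v^{-1}$ has the same shape, with $a,a'$ exchanged and $b,b'$ negated. By \eqref{e:member}, we obtain a morphism to $Y$ from the surface
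\[
S=\{(a,b,b')\in\C^3\mid a(bb'-a)=0\},
\]
which sends $0$ to $1$. The polynomial $a(bb'-a)$ is square-free and has no linear term, so $T_0S=\C^3$. The image of $\partial/\partial a$ in $T_1Y$ is $\xi^{i,i+3}-\xi^{j,j+3}$, which is a nonzero element of $D$.
\end{proof}

\begin{Cor}\label{c:smooth}
Let $w$ be non-spiral and $x\le w$. The following are equivalent.

\noindent (a) The point $x\cb$ is smooth in $X_w$.

\noindent (b) There is no root $\alpha$ with $x+\alpha\le w$ and $x-\alpha\le w$.

\noindent (c) There are distinct $i,j\in\{1,2,3\}$ with $M_i-x_i\le2$ and $x_j-m_j\le2$.
\end{Cor}

\begin{proof}
Shifting does not affect $q^w_x$, $|Z(x)|$ or (c), so the results of Section~\ref{ss:nonspiral} apply. By \eqref{e:root} and Lemma~\ref{l:corner}, each of (b) and (c) is equivalent to $|Z(x)|\ge2$. This inequality implies $q^w_x=0$ by Corollary~\ref{c:positive}, so it is equivalent to (a) by Theorem~\ref{t:smooth}.
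\end{proof}

\begin{Rem}\label{r:smooth}
The six ordered pairs $(i,j)$ correspond to the six vertices $x_i=M_i$, $x_j=m_j$ of the hexagon. Since $x_i\not\equiv x_j$, the pair $(M_i-x_i,\,x_j-m_j)$ in (c) has six possible values:
\[
\begin{array}{ll}
(0,0),\ (0,1),\ (1,0),\ (1,2),\ (2,1),\ (2,2)&\text{ if }\eta=0,\\[2pt]
(0,0),\ (0,2),\ (2,0),\ (1,1),\ (1,2),\ (2,1)&\text{ if }\eta=1.
\end{array}
\]
The first list is the $R(w)$-orbit of the vertex. The second consists of the vertex, the next alcove on each of the two sides through it, and the three alcoves between those two. These are the two configurations of \cite[Theorem~9.1]{BG24}. In particular, $X_w$ has at most $36$ smooth torus-fixed points.
\end{Rem}

\end{document}
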